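\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\decl}[2]{\subsection{#1}\label{#2}}
\newcommand{\T}{\mathbb T}
\newcommand{\then}{\Rightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Linear extensions and nilpotence beyond Maltsev theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Jibladze and Pirashvili, the nilpotent Maltsev theories are those built from abelian Maltsev theories by untwisted linear extensions. We weaken the hypotheses on both sides. A nilpotent theory is Maltsev as soon as it has no nontrivial strongly abelian model. The extensions may have arbitrary coefficients, and then the possible values of the class $n$ and of the least number $h$ of extensions are exactly those with $h+1\le n\le2^h$. This bound comes from a description, in terms of models, of all finite composites of linear extensions of theories with a Taylor operation. We also construct a minimal variety which is nilpotent but not abelian.
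\end{abstract}

\maketitle

\section*{Introduction}

Linear extensions \cite{bw} are the square zero extensions of algebraic theories. Jibladze and Pirashvili related them to commutator calculus. They characterized linear extensions of Maltsev theories in terms of models \cite[3.6]{jp}, and deduced that a theory is Maltsev and $n$-nilpotent exactly when it arises from an abelian Maltsev theory by $n-1$ untwisted linear extensions \cite[3.8]{jp}. The latter statement has three restrictions: the theories are Maltsev, the coefficients are untwisted, and the tower begins with an abelian theory. We determine here what happens without them.

Later work on this circle of ideas includes nilpotence in exact Maltsev categories \cite{bb}, linear extensions of $\infty$-categorical Maltsev theories \cite{bp}, and a description of two-step nilpotent semi-abelian varieties \cite{ghv}. All of it keeps the Maltsev hypothesis. Abelian extensions of individual algebras have been studied in the wider setting of varieties with a weak difference term \cite{kk,willard,wires}.

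A Maltsev theory has no strongly abelian model with more than one element. We show that for nilpotent theories this is the only obstruction to being Maltsev (Theorem \ref{dich}). This was known for abelian varieties, by Kearnes, Kiss and Szendrei \cite{kks}. It was also known for locally finite varieties, even those merely generated by nilpotent algebras, by Kearnes, Kiss and Valeriote \cite{kkv}. In both cases a variety which is not Maltsev has a whole nontrivial subvariety of strongly abelian algebras, and one would hope for the same in general. That is false: there is a finitely presented $2$-nilpotent variety with no nontrivial abelian subvariety at all (Proposition \ref{minimal}).

Twisted coefficients correspond to abelian rather than central extensions of models, so they might be expected to produce solvable theories which are not nilpotent. In fact they only produce the nilpotent theories faster. If a theory has class $n$ and its shortest tower has $h$ steps, then $h+1\le n\le2^h$, and all such pairs occur (Theorem \ref{main}).

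Behind this bound is a result about towers over an arbitrary base. It needs only a Taylor operation, whose existence is the weakest nontrivial idempotent Maltsev condition \cite{t77}. A full morphism of such theories is a finite composite of linear extensions if and only if the reflections of all models factor into boundedly many abelian extensions with marginal kernels (Theorem \ref{tower}). The case of one step (Theorem \ref{one}) carries \cite[3.6]{jp} over to Taylor theories. With no condition on the theories it fails, by an example in \cite{jp}.

As to notation, a single letter often stands for a tuple, and relations between tuples are meant componentwise. The least and the largest congruence are $\Delta$ and $\nabla$. A model is \emph{nontrivial} if it has at least two elements. Statements of \cite{jp} are numbered as in its arXiv version of March 2002.

\section{Torsors and Taylor operations}

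By a \emph{herd} we mean a nonempty set with a commutative associative Maltsev operation, written $x-y+z$. This is the same as a torsor under an abelian group \cite[1.3]{jp}, and any element may serve as the origin. Maps preserving the operation are called \emph{affine}.

\decl{Definition}{taylor}
A $k$-ary operation $t$ is a \emph{Taylor operation} if it is idempotent, i.~e. $t(x,\dots,x)=x$, and for each $i=1,\dots,k$ satisfies some identity
\begin{equation}
t(z_1,\dots,z_k)=t(z'_1,\dots,z'_k),\qquad z_j,z'_j\in\{x,y\},\quad z_i=x,\quad z'_i=y.\tag{$\mathrm T_i$}
\end{equation}

Maltsev operations are Taylor, and so are commutative idempotent binary operations.

Fix $k$ and the identities $(\mathrm T_i)$. A set with an idempotent operation $t$ satisfying them will be called a \emph{$t$-set}, and a map preserving $t$ a \emph{$t$-map}. Fibres of $t$-maps are $t$-sets. A \emph{$t$-herd} is a $t$-set with a herd structure for which $t$ is affine. After a choice of origin one has $t(x)=\sum r_ix_i$, for additive maps $r_i$ with $\sum r_i=1$. Putting $y=0$ in $(\mathrm T_i)$ shows that
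\begin{equation}\label{span}
\text{each $r_i$ is an integer combination of the $r_j$ with $j\ne i$.}
\end{equation}

The operation $x-y+z$ need not be expressible through $t$. The following lemma makes up for this.

\decl{Lemma}{herd}
{\sl
\begin{itemize}
\item[a)] An equivalence relation on a $t$-herd which is compatible with $t$ is the congruence modulo a subgroup. Hence the quotient is a $t$-herd.
\item[b)] Every $t$-map between $t$-herds is affine. In particular, $t$ determines the herd structure.
\item[c)] There is an operation $s(x;y)$ composed from $t$, with $x$ and $y$ tuples of variables, such that for every element $e$ of every $t$-herd both $s(-;e,\dots,e)$ and $s(e,\dots,e;-)$ are surjective.
\end{itemize}}
\begin{proof}
By \eqref{span}, for each $i$ any element $c$ can be written as $\sum_{j\ne i}r_jc_j$. So the map $x\mapsto r_ix+c$ is obtained from $t$ by fixing all arguments but one.

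a) It follows that $x\sim y$ implies $r_ix+c\sim r_iy+c$ for all $i$ and $c$. Replacing $x$ by $y$ in $\sum r_ix+c$, one summand at a time, gives $x+c\sim y+c$.

b) Choose origins so that the given map $f$ preserves them. Then
$$f(r_ix+c)=r_if(x)+\sum_{j\ne i}r_jf(c_j)=r_if(x)+f(c).$$
Using this for $i=1,\dots,k$ in turn gives $f(x+c)=f(x)+f(c)$.

c) Put $K=\{1,\dots,k\}$, and define $t^1=t$, $t^{N+1}=t(t^N,\dots,t^N)$, with all variables distinct. The variables of $t^N$ are indexed by words $w\in K^N$, and their coefficients are $r_w=r_{w_1}\cdots r_{w_N}$. Say that $W\subseteq K^N$ \emph{spans} if, in every $t$-herd, each $r_w$ is an integer combination of the $r_{w'}$ with $w'\in W$. Then $1=\sum r_w$ is such a combination too, so $t^N$ remains surjective when the variables outside $W$ are set to the origin. Thus it suffices to split some $K^N$ into two spanning sets.

By \eqref{span}, every product $\prod_\nu(K\setminus\{i_\nu\})$ spans. Also, every subset of $K^l$ which misses fewer than $2^l$ words spans. Indeed, for all letters $j$ but at most one, it misses fewer than $2^{l-1}$ words beginning with $j$. By induction it accounts for all $r_w$ with these first letters, and \eqref{span} gives the others.

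Now take $l$ with $2^l\ge k$, let $\Phi$ be the set of all maps $K^l\to K$, and put $N=l+|\Phi|$, so that $K^N=K^l\times K^\Phi$. Let
$$W=\{(\pi,w)\mid w(\varphi)\ne\varphi(\pi)\text{ for all }\varphi\in\Phi\}.$$
For fixed $\pi$, the words $w$ with $(\pi,w)\in W$ form a product as above. Hence $W$ spans. For fixed $w$, there are fewer than $k$ words $\pi$ with $(\pi,w)\in W$, since otherwise some $\varphi$ would take on them all values in $K$, including $w(\varphi)$. Hence the complement of $W$ spans as well.
\end{proof}

Call a $t$-set \emph{layered} of length $0$ if it is a point, and of length $l+1$ if it has a $t$-map onto a $t$-herd with all fibres layered of length $l$.

\decl{Lemma}{layer}
{\sl Let $g:B\to A$ be a $t$-map from a layered $t$-set to a $t$-herd. Then $g(B)$ is a subherd, and the nonempty fibres of $g$ are layered of the same length as $B$.}
\begin{proof}
We use induction on the length, the case of a point being clear. Let $f:B\to Q$ be the given map onto a $t$-herd. By induction each $A_x=g(f^{-1}(x))$ is a coset of a subgroup $L_x$ of $A$. As $A_x$ is closed under $t$, the subgroup $L_x$ is stable under the $r_i$.

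Given $x,y\in Q$, use \ref{herd}c) to write $x=s(x_1,x_2,\dots;y,\dots,y)$, and choose $a_\nu\in A_{x_\nu}$. The values of $s(a_1,a_2,\dots;-)$ on $A_y$ lie in $A_x$, and by \ref{herd}c) for $L_y$ they fill a coset of $L_y$. Hence $L_y\subseteq L_x$, and so all $L_x$ equal one subgroup $L$. Now $x\mapsto A_x$ is a $t$-map $Q\to A/L$. By \ref{herd}b) its image is a subherd, and $g(B)$ is the inverse image of that subherd in $A$.

Applying what has just been proved to $(f,g):B\to Q\times A$, we see that $f$ maps each nonempty fibre of $g$ onto a subherd of $Q$. The fibres of this map are fibres of $g$ on the sets $f^{-1}(x)$, so they are layered by induction.
\end{proof}

A congruence $R$ on an algebra $M$ will be called \emph{affine} if its classes carry herd structures such that every operation of $M$ is affine on every product of classes. This says that $M\to M/R$ is an \emph{abelian extension} in the sense of \cite[1.4]{jp}, i.~e. a torsor under an abelian group object over $M/R$. It is a \emph{central extension} if that group object can be taken constant. If $M$ has a Taylor term operation $t$, the classes of $R$ are $t$-herds.

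In the presence of a weak difference term, the next statement is contained in \cite[6.7, 6.8]{kk}.

\decl{Proposition}{image}
{\sl Let $q:F\to M$ be a surjective homomorphism of algebras with a Taylor term operation, and let $R$ be an affine congruence on $F$. Then $q(R)=\{(qa,qb)\mid aRb\}$ is an affine congruence on $M$.}
\begin{proof}
Let $Q_a$ be the image of the class of $a$. By \ref{herd} it is a $t$-herd, $q$ is affine on the class, and all inclusions between the sets $Q_a$ are affine. If $Q_a$ meets $Q_b$, we may suppose $qa=qb=e$. Put $c=s(a,\dots,a;b,\dots,b)$. Then $Q_c$ contains the values of $s(-;e,\dots,e)$ on $Q_a$, that is, all of $Q_a$. Likewise it contains $Q_b$.

Consequently $q(R)$ is transitive, and each of its classes is a directed union of sets $Q_a$, hence a herd. Any three elements of a class lift to one class of $R$, so the operations of $M$ are affine on products of classes.
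\end{proof}

\section{Theories}

\subsection*{Recollections}
Theories are finitary and one-sorted, with objects $X^n$, $n\ge0$. The set $\T(n)=\hom_\T(X^n,X)$ of $n$-ary operations is also the free model on $n$ generators. A theory is \emph{Taylor}, or \emph{Maltsev}, if it has an operation of that kind.

A full morphism $P:\T'\to\T$ makes the models of $\T$ into a subvariety of the models of $\T'$. We write $\eta_M:M\to M_P$ for the reflection of a $\T'$-model and $R_P(M)$ for its kernel. On $\T'(n)$ this is the relation $Pu=Pv$. For a surjection $q:F\to M$, the congruence $R_P(M)$ is generated by $q(R_P(F))$.

A \emph{natural system} $D$ on $\T$ consists of abelian groups $D_f$, one for each morphism $f$, with additive, associative and unital actions $g(\ ):D_f\to D_{gf}$ and $(\ )g:D_f\to D_{fg}$. A \emph{linear extension} by $D$ is a full morphism $P$ with a free transitive action of $D_f$ on each $P^{-1}(f)$, such that
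\begin{equation}\label{lin}
(\alpha+f)(\beta+g)=(\alpha P(g)+P(f)\beta)+fg.
\end{equation}
Since $P$ is a morphism of theories, $D$ is \emph{cartesian}: $D_{(f_1,\dots,f_n)}=\prod D_{f_i}$. The extension is \emph{untwisted} if $D$ comes from a bifunctor on $\T$.

By \cite[1.3, 1.6]{jp}, a structure of linear extension on a full $P$ amounts to herd structures on the fibres of the maps $\T'(n)\to\T(n)$ satisfying
\begin{equation}\label{inter}
(u-v+w)(a-b+c)=u(a)-v(b)+w(c)
\end{equation}
for all operations with $Pu=Pv=Pw$ and all tuples of operations with $Pa=Pb=Pc$.

\subsection*{The Taylor case}
A linear extension of a Maltsev theory is Maltsev \cite[2.7]{jp}. The corresponding fact in our setting is

\decl{Proposition}{lift}
{\sl If $P:\T'\to\T$ is a linear extension and $\T$ is Taylor, then $\T'$ is Taylor.}
\begin{proof}
Lift a Taylor operation to some $t'$, and write $t'(x,\dots,x)=\delta+x$. Then $t=-\delta P(t')+t'$ is an idempotent lift. Let $u_i(x,y)$ and $v_i(x,y)$ be the two sides of $(\mathrm T_i)$ computed with $t$, so that $Pu_i=Pv_i$. By \eqref{lin}, $u_i(a)-v_i(a)=(u_i-v_i)P(a)$ depends only on $P(a)$. It vanishes for $a=(u_j,u_j)$ by idempotence. Therefore
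$$u_i(u_j,v_j)=v_i(u_j,v_j).$$
This is an identity for the iterate $t^2$ with $x$ on the left and $y$ on the right in the place $(i,j)$. So $t^2$ is Taylor.
\end{proof}

\decl{Definition}{marg}
Let $P:\T'\to\T$ be full. A congruence $R$ on a $\T'$-model is \emph{$P$-marginal}, or just marginal, if
$$u(a)=v(a)\ \then\ u(b)=v(b)\qquad\text{whenever $Pu=Pv$ and $aRb$.}$$

The name comes from Hall's marginal subgroups \cite{hall}. For Maltsev $\T'$ this is the centrality of $M\to M/R$ relative to a subvariety, in the sense of Janelidze and Kelly \cite{jk}; we shall not need this fact.

\decl{Lemma}{diff}
{\sl Let $\T'$ be Taylor, $q:F\to M$ a surjection of its models, and $R$ an affine marginal congruence on $F$. If $Pu=Pv$, and both $(a,b)$ and $(u(a),v(a))$ are in $q(R)$, then
$$u(b)=u(a)-v(a)+v(b).$$
In particular the affine congruence $q(R)$ is marginal.}
\begin{proof}
Fix $i$. In the left side of $(\mathrm T_i)$ put $u(y)$ in the place $i$, and in each other place put $u(x)$ or $v(x)$ according as the entry was $x$ or $y$. Call the result $U(x,y)$; here $x$ and $y$ have become tuples. Form $V(x,y)$ from the right side in the same way, with $v(y)$ in the place $i$. Then $PU=PV$, and $U(x,x)=V(x,x)$ by $(\mathrm T_i)$. So, by marginality, $U$ and $V$ agree on any pair of $R$-related tuples of $F$. Hence $U(a,b)=V(a,b)$ in $M$.

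The elements $u(a),v(a),u(b),v(b)$ lie in one class of $q(R)$, which is a $t$-herd by \ref{image}. Subtracting $U(a,a)=V(a,a)$ we obtain $r_i(u(b)-u(a))=r_i(v(b)-v(a))$. Now sum over $i$.
\end{proof}

\decl{Corollary}{all}
{\sl Let $P$ be the composite of full morphisms $Q:\T'\to\T''$ and $\T''\to\T$ of Taylor theories. If $R_Q(M)$ is affine and $P$-marginal for all finitely generated free $M$, then it is so for all $M$.}
\begin{proof}
A free model is a directed union of finitely generated free retracts, and their herd structures are compatible by \ref{herd}b). This settles the case of free models. For their quotients use \ref{image} and \ref{diff}.
\end{proof}

\decl{Theorem}{one}
{\sl Let $P:\T'\to\T$ be a full morphism of Taylor theories. Then these conditions are equivalent:
\begin{itemize}
\item[i)] $P$ is a linear extension;
\item[ii)] for every $\T'$-model $M$, the map $\eta_M$ is an abelian extension with marginal kernel;
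\item[iii)] the same holds for every finitely generated free $M$.
\end{itemize}
The structure of linear extension is then unique. It is untwisted if and only if $\eta_M$ is a central extension for every nonempty finitely generated free $M$.}
\begin{proof}
i) $\then$ iii): The kernels are affine by \eqref{inter} with $u=v=w$. They are marginal because $u(a)-v(a)=(u-v)P(a)$.

ii) and iii) are equivalent by \ref{all}.

iii) $\then$ i): We check \eqref{inter}. Put $d=a-b+c$. Substitution of $d$ is a homomorphism of free models, so it is affine on fibres by \ref{herd}b). Thus the left side of \eqref{inter} is $u(d)-v(d)+w(d)$. By \ref{diff} with $q$ the identity,
$$u(d)=u(a)-v(a)+v(d),\qquad w(d)=w(c)-v(c)+v(d).$$
Together with $v(d)=v(a)-v(b)+v(c)$ this gives \eqref{inter}. Uniqueness follows from \ref{herd}b).

If $D$ is a bifunctor, then a nonempty $\T'(n)$ is a torsor over $\T(n)$ under the constant group $D(X^n,X)$. Conversely, let it be a torsor under a constant group $A_n$, and put $A_0=0$ if $\T'(0)$ is empty. By uniqueness of herd structures, all $D_f$ with $f\in\T(n)$ are identified with $A_n$, compatibly with the operations. A morphism $g:X^m\to X^n$ gives maps $\varphi_f:A_n=D_f\to D_{fg}=A_m$ with
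$$\varphi_{u(f_1,f_2,\dots)}(u(\alpha_1,\alpha_2,\dots))=u(\varphi_{f_1}\alpha_1,\varphi_{f_2}\alpha_2,\dots).$$
For $f''=s(f,\dots,f;f',\dots,f')$ this yields $\varphi_{f''}(s(\alpha;0))=s(\varphi_f\alpha;0)=\varphi_f(s(\alpha;0))$. So $\varphi_{f''}=\varphi_f$ by \ref{herd}c), and likewise $\varphi_{f''}=\varphi_{f'}$. Hence $\varphi_f$ does not depend on $f$, and $D$ comes from the bifunctor $(X^n,X^j)\mapsto A_n^j$.
\end{proof}

For Maltsev theories an untwisted extension has all $\eta_M$ central \cite[3.6]{jp}. For Taylor theories the restriction to free models is needed.

\subsection*{Example}
Let the operations of $\T'$ be the real functions $\sum\lambda_ix_i+c$ with $\lambda_i\ge0$ and $\sum\lambda_i=1$, and let $P$ forget $c$. The midpoint is a Taylor operation, and $P$ is an untwisted linear extension. For the model $M=\mathbb R\cup\{\infty\}$, with $0\cdot\infty=0$, the fibres of $\eta_M$ are $\mathbb R$ and $\{\infty\}$. They cannot be torsors under the same group.

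\section{Towers of extensions}

Call a tower of linear extensions of Taylor theories $\T_n\to\dots\to\T_1$ \emph{marginal} if, for all $i$ and $m$, the kernel of $\T_{i+1}(m)\to\T_i(m)$ is marginal with respect to $\T_{i+1}\to\T_1$. For a $\T_n$-model $M$, let $V_i(M)$ be the kernel of its reflection into $\T_i$-models, and put $V_0(M)=\nabla$. If the tower is marginal, then by \ref{all}
\begin{equation}\label{factors}
V_i(M)/V_{i+1}(M)\text{ is affine, and marginal for }\T_n\to\T_1,\qquad 1\le i<n.
\end{equation}

\decl{Lemma}{double}
{\sl Let $\T_n\to\dots\to\T_1$ be a marginal tower. Then any linear extension $\T'\to\T_n$ can be factored so as to give a marginal tower
$$\T'=\T_{2n}\to\dots\to\T_n\to\dots\to\T_1.$$}
\begin{proof}
The theory $\T'$ is Taylor by \ref{lift}. Let $D$ be the natural system of the extension. Since $D$ is cartesian, its left action makes
$$E_m=\coprod_{f\in\T_n(m)}D_f$$
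into a $\T_n$-model, and the zero section $f\mapsto0_f$ is a homomorphism. The right action gives homomorphisms between the models $E_m$. For $0\le i\le n$ and $f\in\T_n(m)$ put
$$D^i_f=\{\alpha\in D_f\mid(\alpha,0_f)\in V_i(E_m)\},$$
and for tuples $f$ take products. Each $D_f\subseteq E_m$ is a $t$-herd, so $D^i_f$ is a subgroup by \ref{herd}a). These subgroups are stable under the left action because $V_i(E_m)$ is a congruence. They are stable under the right action because homomorphisms preserve $V_i$. We thus have cartesian subsystems
$$D=D^0\supseteq D^1\supseteq\dots\supseteq D^n=0.$$
Let $\T_{n+i}$ be the quotient of $\T'$ by the action of $D^i$. By \eqref{lin} it is a theory, and $\T_{n+i+1}\to\T_{n+i}$ is a linear extension by the pullback of $D^i/D^{i+1}$.

It remains to check marginality of this step. Denote images in $\T_n$ by bars. Let $u,v$ be operations of $\T'$ with the same image in $\T_1$. Let $a$ be a tuple in $\T'(m)$ with $u(a)\equiv v(a)$ modulo $D^{i+1}$, and let $b=\alpha+a$ with $\alpha\in D^i_{\bar a}$. Then $\bar u(\bar a)=\bar v(\bar a)$; call this element $f$. By \eqref{lin},
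$$u(b)-v(b)=(\bar u\alpha-\bar v\alpha)+(u(a)-v(a))\quad\text{in }D_f.$$
In $E_m$ we have $\bar u(0_{\bar a})=0_f=\bar v(0_{\bar a})$, and $\alpha$ is $V_i$-related to $0_{\bar a}$. Hence $(\bar u\alpha,\bar v\alpha)\in V_{i+1}(E_m)$: for $i\ge1$ by \eqref{factors}, and for $i=0$ by the definition of $V_1$. By \ref{herd}a) this means $\bar u\alpha-\bar v\alpha\in D^{i+1}_f$. So $u(b)\equiv v(b)$ modulo $D^{i+1}$.
\end{proof}

For a full morphism $P:\T'\to\T$, let $h(P)$ be the least number of linear extensions with composite $P$. Let $l(P)$ be the least $l$ such that every $\eta_M$ is a composite of $l$ abelian extensions with $P$-marginal kernels. These factorizations are not required to be natural in $M$. Either number may be infinite.

\decl{Theorem}{tower}
{\sl A full morphism $P$ of Taylor theories is a finite composite of linear extensions if and only if $l(P)$ is finite. In that case
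$$h(P)\le l(P)\le2^{h(P)}-1.$$}
\begin{proof}
Suppose $P$ is a composite of $h$ linear extensions. Start with the tower consisting of $\T$ alone and apply \ref{double} $h$ times. This gives a marginal tower of $2^h$ theories from $\T'$ to $\T$, so $l(P)\le2^h-1$ by \eqref{factors}.

Conversely, let $l=l(P)$ be finite, and let $F$ be the free $\T'$-model on a countably infinite set. Choose congruences
$$R_P(F)=R_1\supseteq R_2\supseteq\dots\supseteq R_{l+1}=\Delta$$
with affine marginal factors. Replace them by the fully invariant congruences
$$S_i=\{(a,b)\mid(\sigma a,\sigma b)\in R_i\text{ for all }\sigma\in\End F\}.$$
Then $S_1=R_1$ and $S_{l+1}=\Delta$. The homomorphism
$$g_i:F\to(F/R_{i+1})^{\End F},\qquad a\mapsto(\sigma a)_\sigma,$$
has kernel $S_{i+1}$, and $S_i$ is the inverse image of the affine marginal congruence $(R_i/R_{i+1})^{\End F}$. So $S_i/S_{i+1}$ is marginal.

The classes of $S_1$ are layered. If a class of $S_i$ is layered, then by \ref{layer} its image under $g_i$ is a subherd, and the classes of $S_{i+1}$ inside it are layered. By induction, all $S_i/S_{i+1}$ are affine.

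Let $\T_i$ be the quotient of $\T'$ by the identities $S_i$, so that $\T_1=\T$ and $\T_{l+1}=\T'$. Each nonempty $\T_{i+1}(m)$ is a quotient of $F/S_{i+1}$. By \ref{image} and \ref{diff}, the kernel of $\T_{i+1}(m)\to\T_i(m)$ is affine and $P$-marginal, hence also marginal for $\T_{i+1}\to\T_i$. By \ref{one} this morphism is a linear extension. Thus $h(P)\le l$.
\end{proof}

We shall see after \ref{main} that these inequalities are the only constraints on $h(P)$ and $l(P)$.

\section{Commutators and nilpotence}

For general theories, centrality is defined by the term condition (see \cite{kk}). Given congruences $S\subseteq R$ on a model, $R/S$ is \emph{central} if
$$u(a,c)\,S\,u(a,d)\ \then\ u(b,c)\,S\,u(b,d)$$
for all operations $u$, all tuples $a,b$ and all tuples $cRd$. A congruence $R$ is \emph{abelian} if this holds for $S=\Delta$ whenever also $aRb$. A model is \emph{$n$-nilpotent} if it has a \emph{central series} $\Delta=R_0\subseteq\dots\subseteq R_n=\nabla$, i.~e. one with all $R_i/R_{i-1}$ central.

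A theory is $n$-nilpotent if all its models are, and \emph{abelian} if it is $1$-nilpotent. It is \emph{nilpotent} if it is $n$-nilpotent for some $n\ge1$, and the least such $n$ is its \emph{class}. For Maltsev theories these are the notions used in \cite{fm,jp}. Finally, a model is \emph{strongly abelian} if
$$u(a,b)=u(c,d)\ \then\ u(a,e)=u(c,e)$$
for all operations $u$ and all tuples $a,b,c,d,e$.

By an \emph{ordered} model we mean one with a partial order, other than equality, for which all operations are monotone. In the next proof, the idea of passing to pairs and comparing them by the polynomials which send them to the diagonal is taken from \cite{kks}.

\decl{Lemma}{strong}
{\sl A nilpotent theory with an ordered model has a nontrivial strongly abelian model.}
\begin{proof}
Let $M$ be ordered. In a central series of $M$ take the first term $R_i$ containing a pair $a<b$. Let $B\subseteq M^2$ be the submodel of all $(a,b)\in R_i$ with $a\le b$. Comparable elements related by $R_{i-1}$ are equal. So centrality shows that, for $(c,d)\in B$, the validity of $u(a,c)=u(a,d)$ does not depend on the parameters $a$.

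Fix $e\in M$, and for $\beta=(a,b)\in B$ put
$$\sigma(\beta)=\{\varphi\in\T(2)\mid\varphi(a,e)\ne\varphi(b,e)\}.$$
Let $u$ be an operation and $\beta_j=(a_j,b_j)\in B$. Pass from $\varphi(u(a_1,a_2,\dots),e)$ to $\varphi(u(b_1,b_2,\dots),e)$ by changing one argument at a time. The resulting sequence is monotone, so its ends agree if and only if every step is an equality. In each step the other arguments may be replaced by $e$. Therefore
\begin{equation}\label{union}
\sigma(u(\beta_1,\beta_2,\dots))=\bigcup_j\{\varphi\mid\varphi(u(y,\dots,x,\dots,y),y)\in\sigma(\beta_j)\},
\end{equation}
with $x$ in the place $j$.

Thus the kernel of $\sigma$ is a congruence, and $S=\sigma(B)$ is a model whose elements are sets. Write $0$ for the empty set. As $\sigma^{-1}(0)$ is the diagonal, $\{0\}$ is a proper submodel of $S$. By \eqref{union} and the definition of $\sigma$, in $S$ one has
\begin{equation}\label{split}
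u(a,b)=u(a,0)\cup u(0,b),\qquad\quad\varphi\in z\iff\varphi(z,0)\ne0,
\end{equation}
for tuples $a,b$ and elements $z$.

In a central series of $S$ take the first term $R'_j$ for which the class $N$ of $0$ is not $\{0\}$. Then $N$ is a nontrivial submodel. Suppose $u(a,b)=u(c,d)$ in $N$. We claim that $u(a,0)=u(c,0)$.

If not, then by symmetry we may take $\varphi\in u(a,0)\setminus u(c,0)$. Put $g(x,y)=\varphi(u(x,y),0)$. By \eqref{split} we have $g(a,0)\ne0=g(c,0)$, and
$$g(a,0)\subseteq g(a,b)=g(c,d)=g(0,d).$$
Hence $g(a,d)=g(a,0)\cup g(0,d)=g(0,d)$. Since $aR'_j0$, centrality allows us to replace $d$ by $0$, which gives $g(a,0)\,R'_{j-1}\,0$. So $g(a,0)=0$, a contradiction.

The claim and \eqref{split} show that $u(a,-)=u(c,-)$ on $N$. Thus $N$ is strongly abelian.
\end{proof}

The following lemma is a combination of known facts on $n$-permutable varieties; see \cite{hm,t82,lip}. We give a direct proof.

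\decl{Lemma}{noorder}
{\sl A nilpotent theory without ordered models is Maltsev.}
\begin{proof}
Let $F=\T(2)$, with generators $x,y$. The pairs $(p(x,y,y),p(x,x,y))$ with $p\in\T(3)$ form a reflexive submodel of $F^2$ containing $(y,x)$. Its transitive closure is a compatible preorder. This preorder is symmetric, since otherwise a quotient of $F$ would be ordered. So it contains $(x,y)$, and there are operations $x=u_0,u_1,\dots,u_r=y$ and $p_1,\dots,p_r$ with
$$p_i(x,y,y)=u_{i-1}(x,y),\qquad p_i(x,x,y)=u_i(x,y).$$
All of them are idempotent. Define
$$q_0(x,y,z)=x,\qquad q_i(x,y,z)=q_{i-1}(p_i(x,y,z),y,x).$$

We claim that on each class of an abelian congruence, in any model,
$$q_i(a,b,b)=a,\qquad q_i(a,a,b)=u_i(a,b).$$
This is clear for $i=0$. Assume it for $q=q_{i-1}$. Then $q_i(a,a,b)=q(u_i(a,b),a,a)=u_i(a,b)$. Moreover $q_i(a,b,b)=q(q(a,a,b),b,a)$, while
$$q(q(a,a,b),b,\underline b)=q(a,a,b)=q(q(a,a,a),a,\underline b).$$
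The term condition lets us change the underlined entries to $a$, giving $q_i(a,b,b)=a$. This proves the claim. Thus $q_r$ is a \emph{weak difference operation}: it is Maltsev on all classes of abelian congruences.

Let $R_0\subseteq\dots\subseteq R_n$ be a central series of $F$. We show by descending induction on $i$ that some weak difference operation $m$ satisfies $m(x,y,y)\,R_i\,x$ and $m(x,x,y)\,R_i\,y$. For $i=n$ take $q_r$. Given $m$ for some $i>0$, put
\begin{align*}
m'(x,y,z)&=m(x,m(x,y,y),m(x,y,z)),\\
m''(x,y,z)&=m'(m'(x,y,z),m'(y,y,z),z).
\end{align*}
Both agree with $m$ on classes of abelian congruences. Compute in $F/R_{i-1}$, where $R_i/R_{i-1}$ is abelian. There $m'(x,y,y)=x$, and $y'=m'(x,x,y)=m(x,x,m(x,x,y))$ is in the class of $y$. Hence $m''(x,y,y)=m'(x,y,y)=x$ and $m''(x,x,y)=m'(y',y',y)=y$. This completes the induction, and for $i=0$ we obtain a Maltsev operation.
\end{proof}

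\decl{Theorem}{dich}
{\sl For a nilpotent theory $\T$ these conditions are equivalent:
\begin{itemize}
\item[i)] $\T$ is Maltsev;
\item[ii)] $\T$ is Taylor;
\item[iii)] $\T$ has no nontrivial strongly abelian model.
\end{itemize}}
\begin{proof}
Clearly i) implies ii). In a strongly abelian model, $(\mathrm T_i)$ forces $t$ to be independent of its $i$th argument. So a Taylor operation is both constant and idempotent there, and ii) implies iii). Finally iii) implies i) by \ref{strong} and \ref{noorder}.
\end{proof}

We can now prove the strengthening of \cite[3.8]{jp}.

\decl{Theorem}{main}
{\sl For an arbitrary theory $\T$ these conditions are equivalent:
\begin{itemize}
\item[i)] $\T$ is nilpotent and has no nontrivial strongly abelian model;
\item[ii)] there is a finite tower of untwisted linear extensions from $\T$ to an abelian Maltsev theory;
\item[iii)] there is a finite tower of linear extensions, with arbitrary coefficients, from $\T$ to an abelian Maltsev theory.
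\end{itemize}
If $\T$ is such a theory, of class $n$, then the least number of extensions in {\rm ii)} is $n-1$, and the least number $h$ of extensions in {\rm iii)} satisfies
$$h+1\le n\le2^h.$$
Every pair of integers $h\ge0$, $n\ge1$ satisfying these inequalities occurs.}
\begin{proof}
By \ref{dich}, condition i) says that $\T$ is nilpotent and Maltsev. So the equivalence of i) and ii), with the number $n-1$, follows from \cite[3.8]{jp} as quoted in the Introduction. Trivially ii) implies iii), with $h\le n-1$.

Let $P$ be a composite of $h$ linear extensions from $\T$ to an abelian Maltsev theory. By \cite[2.7]{jp}, $\T$ has a Maltsev operation $p$. We show that every $P$-marginal congruence $R$ is central. In an abelian theory a Maltsev operation commutes with all operations \cite[3.3]{jp}. So, for any $u$, the operations
$$p(u(x',y),u(x,y),u(x,y'))\quad\text{and}\quad u(x',y')$$
have the same image under $P$. They agree at $(x,x',y,y')=(a,b,c,c)$, hence also at $(a,b,c,d)$ when $cRd$. If $u(a,c)=u(a,d)$, this gives $u(b,c)=u(b,d)$, as required.

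By \ref{tower}, every model $M$ therefore has a chain of congruences from $\Delta$ to $R_P(M)$ with $2^h-1$ central factors. As $M_P$ is abelian, $M$ is $2^h$-nilpotent. Thus iii) implies i), with $n\le2^h$.

For the last assertion we use nonassociative rings without unit. The \emph{weight} of a monomial is the number of multiplications in it. Its \emph{depth} is $0$ for a variable, and for a product is one more than the larger depth of the two factors. Given $h+1\le n\le2^h$, let $\T$ be the theory of rings in which all monomials of depth $\ge n$ and all monomials of weight $\ge2^h$ vanish. These monomials span a fully invariant ideal in a free ring, so the remaining ones form bases of the free $\T$-models. The $i$th term of the lower central series of a ring, counted from $i=0$, is spanned by the values of monomials of depth $\ge i$. The monomial $(\cdots(x_1x_2)\cdots)x_n$, of weight and depth $n-1$, survives. Hence $\T$ has class $n$.

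Let $\T^{(i)}$ be the quotient of $\T$ in which monomials of weight $\ge2^i$ vanish. Then $\T^{(h)}=\T$, and $\T^{(0)}$ is the theory of abelian groups. The kernel $I$ of $\T^{(i+1)}(m)\to\T^{(i)}(m)$ satisfies $I\cdot I=0$, so it defines an affine congruence. It is also marginal: if the arguments of a monomial of weight $\ge2^i$ are changed by elements of $I$, its value changes by monomials of weight $\ge2^{i+1}$, which are zero. By \ref{one}, the $\T^{(i)}$ form a tower of $h$ linear extensions.

Finally, take any tower of $j$ linear extensions from $\T$ to an abelian theory. Its members are theories of rings. Let $w_0$ be a variable, and let $w_{i+1}$ be the product of two copies of $w_i$ in disjoint variables. An abelian ring satisfies $w_1=0$, and the kernel of an abelian extension of rings has zero multiplication. By \ref{one} and induction, $w_{j+1}=0$ in $\T$. But $w_h$ has depth $h<n$ and weight $2^h-1$, so it survives. Hence $j\ge h$.
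\end{proof}

\subsection*{Remark}
The morphism $P:\T\to\T^{(0)}$ just constructed has $h(P)=h$ and $l(P)=n-1$. Indeed, $P$-marginal congruences are central, and an ideal annihilated by the whole ring on both sides defines an affine $P$-marginal congruence. So all pairs allowed by \ref{tower} occur.

\medskip

The results of \cite{kks,kkv} suggest replacing strongly abelian models by strongly abelian subvarieties in \ref{dich} and \ref{main}. One might also try to drop the condition on models altogether, and allow the tower to end with any abelian theory. Both are ruled out by the following expansion of the J\'onsson--Tarski algebras \cite{jt}.

\decl{Proposition}{minimal}
{\sl There is a variety, given by four operations and four identities, which is $2$-nilpotent, is neither abelian nor Maltsev, and has no proper nontrivial subvariety. In particular, there is no tower of linear extensions from its theory to an abelian theory.}
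\begin{proof}
Take two unary operations, written $x\mapsto x0$ and $x\mapsto x1$, and two binary ones, subject to
$$\langle x,y\rangle0=x,\qquad\langle x,y\rangle1=y,\qquad\langle x0,x1\rangle=x,\qquad x*y=\langle x1,\ (y0)*(x0)\rangle.$$
Binary words act on models from the right, and an element $a$ is determined by the elements $aw$ with $w$ of any given length. Let $C$ be the set of infinite binary sequences.

\emph{A model.} On the set of all functions $C\to\{0,1\}$ put $(aw)(\xi)=a(w\xi)$; this determines the pairing. Let $(a*b)(1^j0\xi)$ be $a(0^j1\xi)$ for even $j$ and $b(0^j1\xi)$ for odd $j$, and let $(a*b)(1^\infty)=a(0^\infty)\cdot b(0^\infty)$. The four identities hold. If $o$ is the zero function and $e$ the characteristic function of $\{0^\infty\}$, then $o*o=o*e$ but $e*o\ne e*e$. So this model is not abelian. Its operations are monotone for the pointwise order, so none of them is Maltsev.

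\emph{Normal forms.} Call a term $xw$, with $x$ a variable, \emph{simple}. Call a term \emph{basic} if it is simple or has the form $m*m'$ with $m,m'$ simple. Up to the identities, if $u$ is basic then $u0$ is simple and $u1$ is basic.

We claim that, for any term $u$, the term $uw$ is equal to a basic one for all sufficiently long $w$. In the induction on terms only the case of $u*v$ needs comment. Choose an even $r$ such that $u0^r$ and $v0^r$ are simple. Then $(u*v)1^r=(u0^r)*(v0^r)$ is basic. For $j<r$ the term $(u*v)1^j0$ equals $u0^j1$ or $v0^j1$, and the induction hypothesis applies. This proves the claim.

\emph{Subvarieties.} Suppose a model satisfies an identity which fails in the variety. By the claim it satisfies an identity between two different basic terms. Since $(m*m')0=m1$ and $(m*m')10=m'01$, applying $0$ or $10$ yields an identity between two different simple terms, say $xw=yw'$. If $x=y$ and one word is a prefix of the other, append to both a letter which destroys this relation. Now the two sides can be given arbitrary independent values by means of the pairing. So the model is trivial.

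\emph{Nilpotence.} For elements of a model $M$ and $\xi\in C$, write $a=_\xi b$ if $aw=bw$ for some prefix $w$ of $\xi$. This is an equivalence relation. If $a=_\xi b$ for all $\xi$, then $a=b$, by compactness of $C$. Call $\xi$ \emph{regular} if it has infinitely many zeros, and let $aRb$ mean that $a=_\xi b$ for all regular $\xi$.

Given a term $u$ and $\xi\in C$, write $\xi=w\zeta$ with $uw$ basic. If $\zeta$ contains a zero, lengthen $w$ so that $uw$ is simple. Then one of the following holds.
\begin{itemize}
\item[(A)] $uw=x_jw'$. Then, for tuples $a,b$, one has $u(a)=_\xi u(b)$ if and only if $a_j=_{w'\zeta}b_j$.
\item[(B)] $\zeta=1^\infty$ and $uw=m*m'$. Then $aRb$ implies $u(a)=_\xi u(b)$, because $uw1^r=(m0^r)*(m'0^r)$ for all even $r$.
\end{itemize}
For regular $\xi$ we are in case (A), with $w'\zeta$ regular. So $R$ is a congruence. In case (A), the validity of $u(a,c)=_\xi u(a,d)$ does not depend on the parameters $a$. Hence $\nabla/R$ is central. If $cRd$, the same independence holds in case (B), since the relation is then always true. Hence $R$ is central, and $M$ is $2$-nilpotent.

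Finally, a tower from this theory to an abelian one would have to end with a theory having only trivial models. Such a theory is Maltsev, so ours would be Maltsev by \cite[2.7]{jp}, which it is not.
\end{proof}

\end{document}
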